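\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Estimates for the numerical index of real $L_p(\mu)$-spaces]
{Asymptotically sharp estimates for the numerical index of real
$\boldsymbol{L_p(\mu)}$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1<p<\infty$ and $M_p=\max_{t\in[0,1]}\frac{|t^{p-1}-t|}{1+t^p}$.
The numerical index of a real space $L_p(\mu)$ of dimension at least two
is known to be at most $M_p$. We prove that it is at least $\frac56M_p$,
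that is,
$$
\sup\left\{\Bigl|\int |x|^{p-1}\sign(x)\,Tx\ d\mu\Bigr|\ :\ \|x\|_p=1\right\}
\geq \frac56\,M_p\,\|T\|
$$
for all operators $T$, and that its ratio to $M_p$ tends to $1$ as $p$
tends to $1$, $2$ or $\infty$. For narrow operators, and for matrices with
zero diagonal, we find the best constant in this inequality: it is
exactly $M_p$.
\end{abstract}

\maketitle

\section{Introduction}

The numerical index measures how much of the norm of an operator can be
seen in its numerical range. If $X$ is a Banach space with dual $X^*$ and
$T$ belongs to the algebra $\mathcal L(X)$ of bounded linear operators on
$X$, the \emph{numerical radius} of $T$ and the \emph{numerical index} of
$X$ are
\begin{align*}
v(T)&:=\sup\{|x^*(Tx)|\ :\ x\in X,\ x^*\in X^*,\ \|x\|=\|x^*\|=x^*(x)=1\},\\
n(X)&:=\inf\{v(T)\ :\ T\in\mathcal L(X),\ \|T\|=1\}.
\end{align*}
The basic theory is in \cite{BD,DMPW} and in the survey \cite{KMP}. We
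will use that $n(X)=n(X^*)$ for reflexive $X$. All spaces in this paper
are real.

Let $1<p<\infty$, let $q=p/(p-1)$, and let $\ell_p^m$ be $\R^m$ with the
$p$-norm. The rotation $(\xi,\eta)\mapsto(\eta,-\xi)$ of $\ell_p^2$ has
norm one and numerical radius
$$
M_p:=\max_{t\in[0,1]}\frac{|t^{p-1}-t|}{1+t^p}
$$
\cite[Lemma~2]{MM}. One has $M_p=M_q$, and $M_p=0$ only for $p=2$. The
question of finding $n\bigl(L_p(\mu)\bigr)$ goes back to \cite{DMPW}. The
following is known about it.
\begin{itemize}
\item[(a)] $n\bigl(L_p(\mu)\bigr)=\inf_m n(\ell_p^m)$ whenever $L_p(\mu)$
is infinite-dimensional \cite{EKA,MMPR}, and
$n\bigl(L_p(\mu)\bigr)\leq M_p$ whenever its dimension is at least two
(see \cite{MMP1}).
\item[(b)] Mart\'{\i}n, Mer\'{\i} and Popov proved in \cite{MMP1} that
$n\bigl(L_p(\mu)\bigr)\geq M_p/(12\e)$. In \cite{MMP2} they improved this
to $\kappa_pM_p/6$, where $\kappa_p=p^{-1/p}q^{-1/q}\in[\frac12,1)$. This
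is the best general lower bound that we know of.
\item[(c)] For narrow operators on $L_p(\mu)$, with $\mu$ finite and
atomless, the same authors obtained in \cite{MMP2} that
$v(T)\geq\|T\|\max_{\tau>0}\frac{\kappa_p\tau^{p-1}-\tau}{1+\tau^p}$.
\item[(d)] Chiclana \cite{Ch} proved that $n(\ell_p^2)=M_p$ for all $p$.
The range $\frac65\leq p\leq6$ was known before (see \cite{MQ}).
\item[(e)] It was conjectured in \cite{MMP2} that
$n\bigl(L_p(\mu)\bigr)=M_p$ in infinite dimension. However, as reported in
\cite{Pe}, Colbrook \cite{Co} has shown that $n(\ell_p^3)<M_p$ for every
$p\neq2$.
\end{itemize}

Our purpose is to show that the conjectured value is always close to the
true one. For $p\neq2$ and $p^*=\max\{p,q\}$, we prove that
\begin{equation}\label{eq:main}
n\bigl(L_p(\mu)\bigr)\geq(1-\varepsilon_p)M_p,\qquad
\varepsilon_p:=\min\left\{\frac16,\ \frac32(p^*-2),\
\frac{5\log^2(2p^*)}{(p^*-2)^2}\right\}.
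\end{equation}
This is more than five times the best bound in (b), and it is
asymptotically sharp as $p$ tends to $1$, $2$ or $\infty$. We also prove
that the conjectured inequality
$$
v(T)\geq M_p\,\|T\|
$$
is true, and optimal, for matrices with zero diagonal and for narrow
operators. This gives the best constant in (c). We do not obtain the exact
value of $n\bigl(L_p(\mu)\bigr)$.

The idea is to test the numerical radius on random vectors with
independent coordinates. For a real number or a function $x$, let
$x^\#=|x|^{p-1}\sign(x)$, so that
$$
v(T)=\sup\bigl\{|\langle x^\#,Tx\rangle|\ :\ \|x\|_p=1\bigr\},
$$
where $\langle\cdot,\cdot\rangle$ is the duality between $L_q(\mu)$ and
$L_p(\mu)$. If $T$ attains its norm at $x$ and $Tx=\|T\|y$, then we know
both $Tx$ and $T^*y^\#$. We therefore use two random vectors $X$ with
$\E X=x$ and two random vectors $Y$ with $\E Y^\#=y^\#$. Their values are
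chosen among the points where the rotation attains its numerical radius.
The four resulting inequalities add up to $v(T)\geq M_p\|T\|$, except for
a term which involves only the diagonal of $T$. Most of the work consists
in cancelling that term.

Writing $x$ as an average of vectors of larger modulus is a device used in
\cite[\S2]{MMP2} to compute the absolute numerical index, and the way we
split sets for narrow operators comes from \cite[\S4]{MMP2}. The equation
satisfied by the point where $M_p$ is attained is also exploited in
\cite{Ch}.

\section{The results}

From now on $1<p<\infty$ and $p\neq2$. Random variables take finitely many
values, and
$$
\gamma(Z):=\E|Z|^p-\E Z\;\E Z^\#
$$
is the covariance of $Z$ and $Z^\#$. We begin with the inequality on which
everything rests.

\begin{lemma}\label{lem:random}
Let $T\in\mathcal L(\ell_p^m)$ have diagonal entries $d_1,\dots,d_m$, and
let $Z=(Z_1,\dots,Z_m)$ be a random vector. Then
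$$
\Bigl|\langle\E Z^\#,T(\E Z)\rangle+\sum_jd_j\gamma(Z_j)\Bigr|
\leq v(T)\sum_j\E|Z_j|^p.
$$
\end{lemma}

\begin{proof}
Only the individual laws of the $Z_j$ matter, so we may take them
independent. Then the left-hand side is $|\E\langle Z^\#,TZ\rangle|$, and
$|\langle Z^\#,TZ\rangle|\leq v(T)\|Z\|_p^p$.
\end{proof}

Fix a point $t\in(0,1)$ where the maximum defining $M_p$ is attained, and
put
$$
k=p-1,\quad s=t^{k},\quad M=\frac{t-s}{1+ts},\quad
\lambda=\frac{p-2}{M},\quad \alpha=1-t^2.
$$
Thus $M=M_p$ if $p>2$ and $M=-M_p$ if $p<2$. As $t$ is a critical point of
$u\mapsto(u-u^k)/(1+u^p)$, we have $1-ks/t=pMs$. Together with the
definition of $M$, this gives
\begin{equation}\label{eq:crit}
pM=\frac1s-\frac kt=kt-s,\qquad\text{and so}\qquad
k\Bigl(t+\frac1t\Bigr)=s+\frac1s.
\end{equation}
For the exponent $q$ we always choose the point $s$. This replaces
$(k,t,s,M,\lambda)$ by $(1/k,s,t,-M,\lambda/k)$.

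For a sign $\sigma=\pm$, let $\mathcal E_\sigma\subset\R^2$ be the union
of the lines $\eta=\sigma t\xi$ and $\xi=-\sigma t\eta$. Then
\begin{equation}\label{eq:lines}
\xi^\#\eta-\eta^\#\xi=\sigma M\bigl(|\xi|^p+|\eta|^p\bigr)\qquad
\bigl((\xi,\eta)\in\mathcal E_\sigma\bigr).
\end{equation}
By a \emph{system} for $(a,b)\in\R^2$ we mean a quadruple
$Q=(X_+,Y_+,X_-,Y_-)$ of random variables with $\E X_\pm=a$ and
$\E Y_\pm^\#=b^\#$. We associate to it the numbers
\begin{gather*}
G(Q)=\sum_{\sigma=\pm}\sigma\bigl(b\,\E X_\sigma^\#+a^\#\,\E Y_\sigma\bigr),
\qquad
C(Q)=\sum_{\sigma=\pm}\E\bigl(|X_\sigma|^p+|Y_\sigma|^p\bigr),\\
D(Q)=\sum_{\sigma=\pm}\sigma\bigl(\gamma(X_\sigma)+\gamma(Y_\sigma)\bigr).
\end{gather*}
Note that $C(Q)>0$ if $(a,b)\neq(0,0)$. We call $Q$ \emph{standard} if,
for each $\sigma$, the pair $(X_\sigma,Y_\sigma)$ takes its values in
$\mathcal E_\sigma$ and one of its two members is constant.

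\begin{lemma}\label{lem:standard}
Every $(a,b)\in\R^2$ has a standard system $Q$, the laws of whose members
are unique. It satisfies $G(Q)=M\,C(Q)$.
\end{lemma}

\begin{proof}
If $(\sigma b-ta)(a+\sigma tb)>0$, then $a$ lies between $\sigma b/t$ and
$-\sigma tb$. We let $X_\sigma$ take these two values with mean $a$, and
put $Y_\sigma=b$. If the product is negative, then $b$ lies between
$\sigma ta$ and $-\sigma a/t$. We let $Y_\sigma$ take these two values
with $\E Y_\sigma^\#=b^\#$, and put $X_\sigma=a$. If the product is zero,
we put $(X_\sigma,Y_\sigma)=(a,b)$. In each case there is no other choice.

Since $X_\sigma=a$ or $Y_\sigma=b$, we have
$(X_\sigma^\#-a^\#)(Y_\sigma-b)=0$ and $\E(Y_\sigma^\#X_\sigma)=b^\#a$.
Hence, by \eqref{eq:lines},
$$
b\,\E X_\sigma^\#+a^\#\,\E Y_\sigma=\E(X_\sigma^\#Y_\sigma)+a^\#b
=\sigma M\,\E\bigl(|X_\sigma|^p+|Y_\sigma|^p\bigr)+b^\#a+a^\#b.
$$
Multiply by $\sigma$ and add over the two signs.
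\end{proof}

This is enough to settle the case of a vanishing diagonal.

\begin{theorem}\label{th:zero}
If the matrix of $T\in\mathcal L(\ell_p^m)$ has zero diagonal, then
$v(T)\geq M_p\|T\|$. The constant is optimal for every $m\geq2$.
\end{theorem}

\begin{proof}
Consider first an arbitrary $T\neq0$, with diagonal $(d_j)$. Choose unit
vectors $x,y$ with $Tx=\|T\|y$. The functional $T^*y^\#$ has norm at most
$\|T\|$ and takes the value $\|T\|$ at $x$, so $T^*y^\#=\|T\|x^\#$. For
each $j$, let $Q_j$ be any system for $(x_j,y_j)$. The members of these
systems form random vectors $X_\pm,Y_\pm$ with
$$
\langle\E X_\pm^\#,T(\E X_\pm)\rangle=\|T\|\langle\E X_\pm^\#,y\rangle,\qquad
\langle\E Y_\pm^\#,T(\E Y_\pm)\rangle=\|T\|\langle x^\#,\E Y_\pm\rangle.
$$
Applying Lemma~\ref{lem:random} to the four vectors and adding with the
corresponding signs, we get
\begin{equation}\label{eq:master}
\Bigl|\sum_j\bigl(\|T\|\,G(Q_j)+d_jD(Q_j)\bigr)\Bigr|\leq v(T)\sum_jC(Q_j).
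\end{equation}
If all $d_j$ vanish and all $Q_j$ are standard, the left-hand side equals
$M_p\|T\|\sum_jC(Q_j)$, and the inequality follows. Equality holds for
$x\mapsto(x_2,-x_1,0,\dots,0)$.
\end{proof}

Let $\mu$ be finite and atomless. An operator $T$ on $L_p(\mu)$ is
\emph{narrow} if, for every $\varepsilon>0$, every measurable set splits
into two sets $A^+,A^-$ of equal measure with
$\|T(\chi_{A^+}-\chi_{A^-})\|<\varepsilon$. Compact operators are narrow
(see \cite[\S4]{MMP2}). We show next that narrow operators behave as if
they had no diagonal.

\begin{theorem}\label{th:narrow}
Let $\mu$ be a non-zero finite atomless measure. Every narrow operator $T$
on $L_p(\mu)$ satisfies $v(T)\geq M_p\|T\|$, and equality holds for an
operator of rank two.
\end{theorem}

\begin{proof}
Take a partition into sets $A_1,\dots,A_m$ of positive measure, put
$f_j=\mu(A_j)^{-1/p}\chi_{A_j}$, and let $B\in\mathcal L(\ell_p^m)$ have
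entries $\langle f_i^\#,Tf_j\rangle$. We claim that every random vector
$Z$ satisfies
\begin{equation}\label{eq:narrow}
|\langle\E Z^\#,B(\E Z)\rangle|\leq v(T)\sum_j\E|Z_j|^p.
\end{equation}
By continuity, we may suppose that all the probabilities involved are
multiples of $2^{-N}$. Put $f=\sum_j(\E Z_j)f_j$ and
$g=\sum_j(\E Z_j^\#)f_j^\#$, so that the left-hand side is
$|\langle g,Tf\rangle|$. Given $\varepsilon>0$, pick a simple function $h$
with $\|Tf-h\|<\varepsilon$, and refine the partition so that $h$ is
constant on each new set $A$. Halving $N$ times, we split $A$ into $2^N$
sets $A'$ of equal measure with $\|T\chi_{A'}-2^{-N}T\chi_A\|$ as small as
we wish. Thus there is a function $z$, constant on each $A'$, which is
distributed on each $A\subset A_j$ as $\mu(A_j)^{-1/p}Z_j$ and satisfies
$\|Tz-Tf\|<\varepsilon$. Then $\|z\|_p^p=\sum_j\E|Z_j|^p$ and
$\langle z^\#,h\rangle=\langle g,h\rangle$, whence
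$$
|\langle z^\#,Tz\rangle-\langle g,Tf\rangle|
\leq\varepsilon\bigl(2\|z\|_p^{p-1}+\|g\|_q\bigr).
$$
Letting $\varepsilon\to0$ proves \eqref{eq:narrow}. The proof of
Theorem~\ref{th:zero}, with \eqref{eq:narrow} in place of
Lemma~\ref{lem:random}, now gives $v(T)\geq M_p\|B\|$. By density of the
simple functions, the supremum of $\|B\|$ over all partitions is $\|T\|$.

For the last assertion, take $m=2$ and
$Tz=\langle f_2^\#,z\rangle f_1-\langle f_1^\#,z\rangle f_2$, which has
norm one. Given a simple function $z$, let $Z_1,Z_2$ be independent, with
$Z_j$ distributed as $\mu(A_j)^{1/p}z$ on $A_j$. Then
\[
|\langle z^\#,Tz\rangle|=|\E(Z_1^\#Z_2-Z_2^\#Z_1)|
\leq M_p\,\E\bigl(|Z_1|^p+|Z_2|^p\bigr)=M_p\|z\|_p^p.\qedhere
\]
\end{proof}

We turn to arbitrary operators, for which we need some information about
$t$.

\begin{lemma}\label{lem:t}
Let $z=\log(1/t)$ and $w=k^{-1/2}$. Then $z\leq1.2\,w$. Moreover:
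\begin{itemize}
\item[(i)] If $p>2$, then
$$
t^2\geq0.066\,(7-6w),\quad k(1-3t^2)\leq1,\quad
\alpha+Mt\geq1-\frac{t^2}k,\quad z\leq\frac{\log(2k)}{p-2}.
$$
\item[(ii)] If $p<2$, then $t<1/\e$ and $M_p\leq\frac2p-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:crit}, the function $u^{-1}\cosh u$ takes the same value at
$z$ and at $kz$. Put $g=z\sqrt k$. Expanding in series and using the
arithmetic-geometric mean inequality, we get
$$
\frac1{g^2}=\sum_{n\geq1}\frac{(kz)^{2n-1}-z^{2n-1}}{(2n)!\,(kz-z)}
\geq\sum_{n\geq1}\frac{(2n-1)g^{2n-2}}{(2n)!}.
$$
So $g^2/2+g^4/8+g^6/144+g^8/5760\leq1$, which forces $g<1.2$.

(i) Here $0<w<1$, and
$t^2\geq\e^{-2.4w}\geq\e^{-1.8}(2.8-2.4w)\geq0.066\,(7-6w)$. Consequently
$1-3t^2\leq1.188\,w-0.386\leq w^2=1/k$. Next, \eqref{eq:crit} and $s<t$
give
$$
\alpha+Mt=1-\frac{ts(1+t^2)}{1+ts}=1-\frac{t^2(1+s^2)}{k(1+ts)}
\geq1-\frac{t^2}k.
$$
The last inequality follows from
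$\e^{kz}\leq2\cosh(kz)=2k\cosh z\leq2k\e^z$.

(ii) Here $kz<z$, and $u^{-1}\cosh u$ is strictly decreasing on $(0,1]$,
so $z>1$. Also, $pM_p=t^k-kt\leq1-k$ by \eqref{eq:crit} and concavity.
\end{proof}

Given $r>0$ and $\delta\in[-1,1]$, put
$$
S(Q)=(1+r)\,\frac{G(Q)}M+\delta D(Q)-C(Q).
$$
We write $C_0$ and $D_0$ for the values of $C$ and $D$ at the standard
system, at which $S$ equals $rC_0+\delta D_0$. The following lemma
estimates the price of removing the term $\delta D_0$.

\begin{lemma}\label{lem:balance}
Let $(a,b)=(tu,1)$ with $0\leq u\leq t^{-2}$.
\begin{itemize}
\item[(i)] If $u\leq1$, then $C_0=2p$ and $D_0=2k\alpha u$. If $u\geq1$,
then $C_0\geq p(1+u)$ and $D_0\leq2k\alpha$.
\item[(ii)] Let $c=\alpha\max\{1,2/p\}$. If $D_0>0$, there is a system $Q$
for $(a,b)$ with
$$
S(Q)\geq rC_0-D_0\min\left\{1,\frac{cu-r}{1+(c+Mt)u}\right\}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
If $H\neq0$ and $a$ lies between $H/t$ and $-tH$, let $Z_H$ take these two
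values with mean $a$. By \eqref{eq:crit} and \eqref{eq:lines},
\begin{equation}\label{eq:Z}
Z_H^\#=k|H|^{p-2}Z_H+pMH^\#,\qquad |Z_H|^p=k|H|^p+\lambda H^\#Z_H.
\end{equation}
At the value $-tH$, the second formula says that $\lambda t=k-ts$. The
first one shows that $\gamma(Z_H)$ is a multiple of the variance:
\begin{equation}\label{eq:gamma}
\gamma(Z_H)=k|H|^{p-2}(H/t-a)(a+tH).
\end{equation}

(i) In the standard system $X_+=Z_1$ and $Y_+=1$, and
$\gamma(X_+)=k(1+u)(1-t^2u)$. If $u\leq1$, then $X_-=Z_{-1}$ and $Y_-=1$,
and the assertion follows from \eqref{eq:Z} and \eqref{eq:gamma}.

If $u\geq1$, then $X_-=a$, while $Y_-^\#$ takes the values $a^k/s$ and
$-sa^k$ with mean $1$. Formulas \eqref{eq:Z} and \eqref{eq:gamma} for the
exponent $q$, together with \eqref{eq:crit}, give
$\E|Y_-|^p=(a^p+\lambda a)/k$ and
$$
\gamma(Y_-)=\frac{t}{ks}\,(u-u^{1-k})(1+s^2u^k)\geq(1+t^2)(u-u^{1-k})
\geq\min\{1,k\}(u-1).
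$$
Therefore $C_0=p+q(a^p+\lambda a)\geq p+qu(ts+\lambda t)=p(1+u)$.
Moreover,
$$
\gamma(X_+)-2k\alpha=k(u-1)\bigl(1-t^2(u+2)\bigr)
\leq k(1-3t^2)(u-1)\leq\min\{1,k\}(u-1),
$$
where Lemma~\ref{lem:t}(i) is used if $k>1$. So
$D_0=\gamma(X_+)-\gamma(Y_-)\leq2k\alpha$.

(ii) For $H\geq H_0:=\max\{1,u\}$, let $Q_H$ be the standard system with
$X_-$ replaced by $Z_{-H}$. Then $Q_{H_0}$ is standard. Put
$$
V(H)=(1+r)\frac{G(Q_H)}M-C(Q_H),\qquad
\Gamma(H)=\gamma(Z_{-H})=kH^{p-2}(H^2-\alpha uH-a^2).
$$
Differentiating the expectations given by \eqref{eq:Z}, we find
\begin{align*}
V'(H)&=kH^{p-3}(pH-\lambda a)(1+r-H),\\
\Gamma'(H)&=kH^{p-3}(pH-\lambda a)(H+Ma).
\end{align*}
Since $\lambda a=(k-ts)u<pH$ and $|M|a<H$, we have $\Gamma'>0$ and
$$
V'=-\varphi\,\Gamma',\qquad\text{where}\quad
\varphi(H)=\frac{H-1-r}{H+Ma}.
$$

Let $K=1+cu$. Then $K\geq H_0$, because $t^2u\leq1$. We claim that
$$
\Gamma(K)\geq k(1+\alpha u-a^2)=\gamma(X_+)\geq\Gamma(H_0)+D_0.
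$$
The last inequality is clear from the proof of (i). If $p>2$, the first
one holds because $\Gamma(K)=K^{p-2}\gamma(X_+)$. If $p<2$, the concavity
of $H\mapsto H^k$ gives
$$
K^p-1=p\int_1^KH^k\,dH\geq\frac p2(K-1)(K^k+1)=\alpha u(K^k+1),
$$
and the claim follows since $K^{p-2}\leq1$.

We have to find $Q$ with $S(Q)\geq rC_0-D_0\min\{1,\varphi(K)\}$. If
$\varphi(K)\geq1$, the standard system will do. Otherwise $1+r+Ma>0$, so
$\varphi$ is increasing. Choose $H\in[H_0,K]$ with
$\Gamma(H)=\Gamma(H_0)+D_0$. Then $D(Q_H)=0$ and
\[
S(Q_H)=V(H)=rC_0-\int_{H_0}^H\varphi\,\Gamma'\geq rC_0-\varphi(K)D_0.
\qedhere
\]
\end{proof}

The constant $5/6$ comes from the next elementary inequality.

\begin{lemma}\label{lem:num}
With $c$ as above, one has $c+Mt>0$ and
$$
\frac{10k\alpha}p\cdot\frac{cu-1/5}{1+(c+Mt)u}\leq1+u\qquad(u\geq1).
$$
\end{lemma}

\begin{proof}
Let $p>2$, so that $c=\alpha$. By Lemma~\ref{lem:t}(i), $c+Mt>0$ and the
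left-hand side is at most
$$
\frac{10k}p\cdot\frac{(1-t^2)^2(u-1/5)}{1+(1-t^2/k)u}.
$$
This is a decreasing function of $t^2\in[0,1]$, so we may replace $t^2$ by
$\tau=0.066\,(7-6w)$. Now
$$
\frac kp(1-\tau)^2=\frac{(0.538+0.396\,w)^2}{1+w^2}\leq0.538^2+0.396^2<0.45
$$
and $\tau/k=0.066\,w^2(7-6w)\leq0.066\cdot\frac{343}{243}<0.1$. It thus
suffices that $4.5(u-0.2)\leq(1+u)(1+0.9u)$. This holds because
$0.9u^2-2.6u+1.9$ has negative discriminant.

Let $p<2$ and put $\nu=\frac2p-1$, so that $c=(1+\nu)\alpha$ and
$k/p=(1-\nu)/2$. By Lemma~\ref{lem:t}(ii), $t<\frac12<\alpha$ and
$c+Mt\geq c-\nu t\geq\alpha$. It thus suffices that
$$
5(1-\nu)\alpha\,\frac{(1+\nu)\alpha u-1/5}{1+\alpha u}\leq1+u.
$$
The left-hand side increases with $\alpha$, so we may replace $\alpha$ by
an upper bound. The inequality is equivalent to
$$
\bigl[\alpha u^2+(1+\alpha-5\alpha^2)u+1+\alpha\bigr]
+\bigl[5\alpha^2\nu^2u-\alpha\nu\bigr]\geq0.
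$$
If $k\geq9/16$, Lemma~\ref{lem:t} gives $t\geq\e^{-1.6}>1/5$, and we may
take $\alpha=0.96$. The first bracket is then $0.96u^2-2.648u+1.96>0.13$,
and the second is at least $-1/20$. If $k<9/16$, then $\nu>0.28$ and we
take $\alpha=1$. The second bracket increases with $\nu$ in this range, so
the sum is at least $u^2-2.608u+1.72>0$.
\end{proof}

We can now prove two of the three estimates in \eqref{eq:main}.

\begin{theorem}\label{th:general}
Let $p>2$ and $T\in\mathcal L(\ell_p^m)$. Then $v(T)\geq\frac56M_p\|T\|$.
If $p\geq3$, one also has
$$
v(T)\geq\left(1-\frac{5\log^2(2p)}{(p-2)^2}\right)M_p\|T\|.
$$
\end{theorem}

\begin{proof}
The diagonal entries satisfy $|d_j|\leq v(T)$, so by Theorem~\ref{th:zero}
we may suppose that $v(T)>0$. Define $r$ by $M_p\|T\|=(1+r)v(T)$. We may
suppose that $r>0$. Let $S_j$ be the functional $S$ with
$\delta=d_j/v(T)$, and let $x,y$ be as in \eqref{eq:master}. Then
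\begin{equation}\label{eq:sumS}
\sum_jS_j(Q_j)\leq0
\end{equation}
for all systems $Q_j$ for $(x_j,y_j)$. Where $x_j=y_j=0$ we take $Q_j=0$.

The following operations are bijections between sets of systems, and they
preserve standard systems.
\begin{itemize}
\item Multiplying $(a,b)$ and $Q$ by $\theta\neq0$ multiplies $G$, $C$ and
$D$ by $|\theta|^p$.
\item Replacing $(X_\sigma,Y_\sigma)$ by $(X_{-\sigma},-Y_{-\sigma})$
gives a system for $(a,-b)$.
\item Replacing $(X_\sigma,Y_\sigma)$ by
$(Y_{-\sigma}^\#,X_{-\sigma}^\#)$ gives a system for $(b^\#,a^\#)$ and the
exponent $q$.
\end{itemize}
The last two keep $G/M$ and $C$ and change the sign of $D$, so they keep
$S$ if $\delta$ is replaced by $-\delta$. Using the first two, we treat
each $(x_j,y_j)\neq(0,0)$ as $(a,b)=(|x_j|,|y_j|)$. If $b\leq ta$, the
third operation and Lemma~\ref{lem:balance}(i) give $D_0\leq0$ and
$C_0=2qa^p$. Hence there are three cases. If $D_0=0$, we use the standard
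system. If $D_0>0$, then $a<b/t$ and Lemma~\ref{lem:balance}(ii) applies
after scaling. If $D_0<0$, it applies in the same way to $(b^\#,a^\#)$ and
the exponent $q$.

Suppose that $r>1/5$. For either exponent, Lemma~\ref{lem:balance}(i) and
Lemma~\ref{lem:num} show that
$$
D_0\,\frac{cu-1/5}{1+(c+Mt)u}\leq\frac{C_0}5
$$
whenever $D_0>0$ and $u\geq1$. The same holds for $u<1$, since there both
$D_0/C_0$ and the fraction increase with $u$. So in all three cases we
obtain $S_j(Q_j)>0$, which contradicts \eqref{eq:sumS}. Thus $r\leq1/5$,
and this is the first assertion.

Now let $p\geq3$, so that $\alpha+Mt\geq1/2$ by Lemma~\ref{lem:t}(i). If
$D_0>0$, the term subtracted in Lemma~\ref{lem:balance}(ii) is at most
$$
\frac{2\alpha\,C_0}{1+u}\cdot\frac{\alpha u}{1+u/2}\leq\alpha^2C_0.
$$
If $D_0<0$, it is at most $|D_0|\leq2(q-1)a^p$, by
Lemma~\ref{lem:balance}(i) for the exponent $q$. Moreover, we always have
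$C_0\geq pb^p$. For $a\leq b/t$ this follows from
Lemma~\ref{lem:balance}(i). Otherwise $C_0=2qa^p\geq2qb^p/(ts)\geq pb^p$,
since $kts=t^2(1+s^2)/(1+t^2)<1$. Let $\Sigma$ be the sum of the values of
$C_0$ over all coordinates. As $\|x\|_p=\|y\|_p=1$, we get $\Sigma\geq p$
and, by \eqref{eq:sumS}, $(r-\alpha^2)\Sigma\leq2(q-1)$. Finally
$\alpha\leq2\log(1/t)$, so Lemma~\ref{lem:t}(i) gives
$$
r\leq\alpha^2+\frac2{p(p-1)}\leq\frac{4\log^2(2p)+2}{(p-2)^2}
\leq\frac{5\log^2(2p)}{(p-2)^2}.
$$
The second assertion follows, because $(1+r)^{-1}\geq1-r$.
\end{proof}

Our last goal is the estimate near $p=2$. Here we remove the diagonal in a
different way, by averaging over a circle.

\begin{lemma}\label{lem:circle}
Let $p>2$, $T\in\mathcal L(\ell_p^m)$, $x,y\in\ell_p^m$, and let
$R=(x^2+y^2)^{1/2}$ coordinatewise. Then
$$
M_p\,\bigl|\langle R^{p-2}y,Tx\rangle-\langle R^{p-2}x,Ty\rangle\bigr|
\leq v(T)\,\|R\|_p^p.
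$$
\end{lemma}

\begin{proof}
Take $X_\pm$ from the standard system for $(a,b)=(\cos\psi,\sin\psi)$, and
put
\begin{gather*}
W(\psi)=\E X_+^\#-\E X_-^\#,\qquad U(\psi)=\E|X_+|^p+\E|X_-|^p,\\
\Delta(\psi)=\gamma(X_+)-\gamma(X_-).
\end{gather*}
Changing $\psi$ to $-\psi$ interchanges $X_+$ and $X_-$. So $\Delta(\psi)$
and $W(\psi)\cos\psi$ have mean zero over a period. By \eqref{eq:lines},
$$
\sigma b\,\E X_\sigma^\#-M\,\E|X_\sigma|^p=
\begin{cases}
\sigma b^\#a+M|b|^p&\text{if }(\sigma b-ta)(a+\sigma tb)\geq0,\\
\sigma a^\#b-M|a|^p&\text{if }(\sigma b-ta)(a+\sigma tb)\leq0.
\end{cases}
$$
This function changes sign under $(a,b)\mapsto(b,-a)$, so it has mean zero
too. Adding over $\sigma$, we see that $W(\psi)\sin\psi$ has mean
$M\overline U$, where $\overline U>0$ is the mean of $U$.

Write $(x_j,y_j)=R_j(\cos\phi_j,\sin\phi_j)$. Given $\theta$, put
$\psi_j=\phi_j-\theta$ and take the variables $X_\pm$ of the standard
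systems for $R_j(\cos\psi_j,\sin\psi_j)$. They form two random vectors
with mean $x\cos\theta+y\sin\theta$. Lemma~\ref{lem:random} yields
\begin{multline*}
\Bigl|\sum_jR_j^{p-1}W(\psi_j)\bigl((Tx)_j\cos\theta+(Ty)_j\sin\theta\bigr)
+\sum_jd_jR_j^p\Delta(\psi_j)\Bigr|\\
\leq v(T)\sum_jR_j^pU(\psi_j).
\end{multline*}
As functions of $\theta$, the products $W(\psi_j)\cos\theta$ and
$W(\psi_j)\sin\theta$ have means $M\overline U\sin\phi_j$ and
$-M\overline U\cos\phi_j$. Average over $\theta$ and divide by
$\overline U$.
\end{proof}

\begin{theorem}\label{th:two}
Let $p>2$ and $T\in\mathcal L(\ell_p^m)$. Then
$v(T)\geq\bigl(1-\frac32(p-2)\bigr)M_p\|T\|$.
\end{theorem}

\begin{proof}
Put $\omega=(p-2)/\e$. For $0<u\leq1$ we have
$0\leq u-u^{p-1}\leq(p-2)u\log(1/u)\leq\omega$, and in particular
$M_p\leq\omega$. So we may suppose that $\|T\|=1$ and $v(T)\leq\omega$.
Choose unit vectors $x,y$ with $Tx=y$, let $R$ be as in
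Lemma~\ref{lem:circle}, and write $\Lambda=\|R\|_p^p$ and
$\tilde f=R^{p-2}f$. If $|f|\leq R$, then
$|\tilde f-f^\#|\leq\omega R^{p-1}$, and so
$$
|\langle\tilde f,Tf\rangle|\leq\omega\|f\|_p^p+\omega\Lambda.
$$
We apply this to $f_\pm=(x\pm y)/\sqrt2$, which satisfy
$|f_+|^p+|f_-|^p\leq R^p$, and get
$$
\langle\tilde y,Tx\rangle+\langle\tilde x,Ty\rangle
=\langle\tilde f_+,Tf_+\rangle-\langle\tilde f_-,Tf_-\rangle
\leq3\omega\Lambda.
$$
On the other hand, $\langle\tilde y,y\rangle\geq1$ and
$\langle\tilde x,x\rangle\leq1+\omega\Lambda$, and these two numbers add
up to $\Lambda$. Hence
$2\langle\tilde y,Tx\rangle=2\langle\tilde y,y\rangle\geq(1-\omega)\Lambda$.
Subtracting, we obtain
$\langle\tilde y,Tx\rangle-\langle\tilde x,Ty\rangle\geq(1-4\omega)\Lambda$.
Since $4/\e<3/2$, Lemma~\ref{lem:circle} finishes the proof.
\end{proof}

Recall that $n(\ell_p^m)=n(\ell_q^m)$ and $M_p=M_q$. So
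Theorems~\ref{th:general} and \ref{th:two}, together with item (a) of the
introduction, give the announced estimate. (For $p^*<3$ the third term in
$\varepsilon_p$ exceeds $1/6$.)

\begin{corollary}
Let $1<p<\infty$, $p\neq2$, and let $\varepsilon_p$ be as in
\eqref{eq:main}. For every positive measure $\mu$, the real space
$L_p(\mu)$ satisfies
$$
n\bigl(L_p(\mu)\bigr)\geq(1-\varepsilon_p)M_p\geq\frac56\,M_p.
$$
\end{corollary}

This determines the behaviour of the numerical index at $p=2$ and at
$p=\infty$, and hence by duality at $p=1$.

\begin{corollary}
For real spaces $L_p(\mu)$ of dimension at least two one has, uniformly in
$\mu$,
$$
\lim_{p\to2}\frac{n\bigl(L_p(\mu)\bigr)}{|p-2|}
=\max_{0<u\leq1}\frac{u\log(1/u)}{1+u^2}=0.3313\ldots
$$
and
$$
n\bigl(L_p(\mu)\bigr)=1-\frac{1+\log(2p)}p+O\Bigl(\frac{\log^2p}{p^2}\Bigr)
\qquad(p\to\infty).
$$
\end{corollary}

\begin{proof}
As $(1-\varepsilon_p)M_p\leq n\bigl(L_p(\mu)\bigr)\leq M_p$, it is enough
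to check both formulas for $M_p$. The first holds because
$|u^{p-1}-u|/|p-2|$ tends to $u\log(1/u)$ uniformly on $(0,1]$. For the
second, Lemma~\ref{lem:t}(i) gives $z=\log(1/t)=O(p^{-1}\log p)$. Then
\eqref{eq:crit} gives $\e^{kz}=1/s=2p\,(1+O(1/p))$, so that
$z=p^{-1}\log(2p)+O(p^{-2}\log p)$. Substitute this in
$M_p=(k\e^{-z}-s)/p$.
\end{proof}

By item (e), the number $\varepsilon_p$ in \eqref{eq:main} cannot be
replaced by $0$ for any $p\neq2$, and Theorem~\ref{th:zero} shows that
every matrix witnessing this has a non-zero diagonal. We do not claim that
$5/6$ is the best uniform constant. The exact position of
$n\bigl(L_p(\mu)\bigr)$ in the interval $[(1-\varepsilon_p)M_p,M_p)$
remains open in dimension three or more.

\begin{thebibliography}{99}

\bibitem{BD} F.~F.~Bonsall and J.~Duncan, \emph{Numerical ranges of
operators on normed spaces and of elements of normed algebras}, London
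Math. Soc. Lecture Note Ser. 2, Cambridge, 1971.

\bibitem{Ch} R.~Chiclana, The numerical index of two-dimensional real
$\ell_p$ spaces, arXiv:2606.01675 (2026).

\bibitem{Co} M.~Colbrook, A strict numerical-index bound for real Lebesgue
spaces, manuscript, November 2026 (quoted from \cite{Pe}).

\bibitem{DMPW} J.~Duncan, C.~M.~McGregor, J.~D.~Pryce and A.~J.~White, The
numerical index of a normed space, \emph{J. London Math. Soc.} (2)
\textbf{2} (1970), 481--488.

\bibitem{EKA} E.~Ed-dari, M.~A.~Khamsi and A.~G.~Aksoy, On the numerical
index of vector-valued function spaces, \emph{Linear Multilinear Algebra}
\textbf{55} (2007), 507--513.

\bibitem{KMP} V.~Kadets, M.~Mart\'{\i}n and R.~Pay\'a, Recent progress and
open questions on the numerical index of Banach spaces, \emph{RACSAM}
\textbf{100} (2006), 155--182.

\bibitem{MM} M.~Mart\'{\i}n and J.~Mer\'{\i}, A note on the numerical
index of the $L_p$ space of dimension two, \emph{Linear Multilinear
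Algebra} \textbf{57} (2009), 201--204.

\bibitem{MMP1} M.~Mart\'{\i}n, J.~Mer\'{\i} and M.~Popov, On the numerical
index of real $L_p(\mu)$-spaces, \emph{Israel J. Math.} \textbf{184}
(2011), 183--192; arXiv:0903.2704.

\bibitem{MMP2} M.~Mart\'{\i}n, J.~Mer\'{\i} and M.~Popov, On the numerical
radius of operators in Lebesgue spaces, \emph{J. Funct. Anal.}
\textbf{261} (2011), 149--168; arXiv:1011.4785.

\bibitem{MMPR} M.~Mart\'{\i}n, J.~Mer\'{\i}, M.~Popov and
B.~Randrianantoanina, Numerical index of absolute sums of Banach spaces,
\emph{J. Math. Anal. Appl.} \textbf{375} (2011), 207--222.

\bibitem{MQ} J.~Mer\'{\i} and A.~Quero, On the numerical index of the real
two-dimensional $L_p$ space, arXiv:2205.08807 (2022).

\bibitem{Pe} M.~A.~Perelmuter, A strict numerical-index bound for complex
Lebesgue spaces, arXiv:2611.39571 (2026).

\end{thebibliography}

\end{document}
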